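\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PA}{\mathcal{P}_{\mathcal{A}}}
\newcommand{\PB}{\mathcal{P}_{\mathcal{B}}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Kb}{\mathscr{K}^{\rm b}}
\newcommand{\Db}{\mathscr{D}^{\rm b}}
\newcommand{\stGP}[1]{#1\mbox{-}\underline{\mathcal{GP}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cone}{cone}

\title{Stable functors and Gorenstein projective objects\\
via truncated complete resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

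\begin{document}
\maketitle

\begin{abstract}
Hu and Pan proved that a non-negative functor between bounded derived categories, if it has a suitable right adjoint, induces a triangle functor between the stable categories of Gorenstein projective objects, and that a uniformly bounded non-negative equivalence induces a triangle equivalence. We give a short proof of this theorem in its full generality. We apply the functor to the brutal truncations of a complete resolution. The images have projective resolutions which stabilize in each degree, and their limit is again a complete resolution. No exactness or composition property of stable functors is needed, and the consequences for rings follow without tilting theory.
\end{abstract}

\section{Introduction}

Gorenstein projective modules originate in the work of Auslander and Bridger \cite{AB}, and their stable category is one of the basic triangulated categories attached to a ring. Its invariance under derived equivalences is not evident from the definition. These modules are defined by unbounded exact complexes, and such complexes vanish in the derived category.

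Kato \cite{Ka} proved the invariance for finitely generated modules and standard derived equivalences between two-sided coherent rings; see also \cite{Be} for finite-dimensional algebras. The general result is due to Hu and Pan \cite[Theorem 5.3]{HP}. Extending a construction of Hu and Xi \cite{HX}, they attach a \emph{stable functor} $\bar F$ to each non-negative functor $F$ between the bounded derived categories of abelian categories with enough projectives. Their theorem, stated below as Theorem \ref{main}, describes $\bar F$ on Gorenstein projective objects. It is applied in \cite{Qi,QXZZ}, and its method is adapted to Gorenstein derived categories in \cite{GZM}. The proof in \cite{HP} is the only earlier one in this generality that we know.

That proof rests on a theory of stable functors. It uses a comparison of morphisms in homotopy and derived categories \cite[Section 3]{HP}, the uniqueness and composition theorems \cite[Theorems 4.8 and 4.9]{HP}, the commutation with syzygies \cite[Corollary 4.10]{HP}, and an exactness property \cite[Proposition 4.11]{HP}.

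In this paper we prove the theorem without any of these results. Let $T$ be a totally acyclic complex. Its brutal truncations $\sigma_{\le n}T$ lie in the bounded derived category, so $F$ can be applied to them. Two consecutive truncations differ by one projective object in degree $n+1$. Since $F$ is non-negative, their images have projective resolutions which are \emph{equal} in degrees $\le n$. These resolutions therefore fit together into a single complex, and two short computations show that it is totally acyclic.

The ingredients have the following precedents. The passage from totally acyclic complexes to the singularity category by brutal truncation is studied in \cite{Bu,BJO}. Wei \cite{We} used truncated resolutions of complexes to obtain derived invariants, and Lemma \ref{cone} is a form of \cite[Lemma 3.6]{We}. Assembling one complex from a sequence of complexes is in the spirit of Rickard's construction in \cite{Ri}. From \cite{HP} we retain the use of the adjoint to transfer the vanishing of morphisms, and the idea of shifting a quasi-inverse to make it non-negative. Apart from textbook facts on derived categories, the only result we quote is Buchweitz's embedding. It occurs in the statement of the theorem and is quoted in \cite{HP} as well.

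Section \ref{prelim} fixes the notation, and Section \ref{stable} constructs the stable functor. The theorem and its consequence for rings are proved in Section \ref{proof}. Section \ref{example} illustrates the construction, and Section \ref{remarks} records some by-products.

\section{Preliminaries}\label{prelim}

Throughout, $\A$ and $\B$ are abelian categories with enough projective objects. We write $\PA$ for the subcategory of projective objects of $\A$, and $\underline{\A}$ for the quotient of $\A$ by the morphisms factoring through them. Morphisms in homotopy and derived categories are denoted by $\Hom_\K$ and $\Hom_\D$. We regard $\Db(\A)$ as the category of complexes with bounded cohomology, and $\Kb(\PA)$ as a full subcategory of it closed under isomorphisms.

For a cochain complex $R$, the brutal truncations are denoted by $\sigma_{\le n}R$ and $\sigma_{\ge n}R$, and we put
$$C(R):=\Coker(R^{-1}\to R^0).$$
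A \emph{projective resolution} of $Z\in\Db(\A)$ is a bounded above complex $R$ of projectives together with an isomorphism $R\simeq Z$ in $\Db(\A)$. Every $Z$ has one. We use the following standard facts.

\begin{itemize}
\item[(a)] If $R$ is a bounded above complex of projectives, then $\Hom_\K(R,W)\simeq\Hom_\D(R,W)$ for every complex $W$. In particular, $\Hom_\D(P,W[i])\simeq\Hom_\A(P,H^iW)$ for $P\in\PA$.
\item[(b)] If $W^i=0$ for $i\ge n$, then $\Hom_\K(R,W)=\Hom_\K(\sigma_{\le n}R,W)$ for every complex $R$. Indeed, chain maps and homotopies into $W$ involve only the terms $R^i$ with $i\le n$.
\item[(c)] If $H^iY=0$ for $i>n$ and $H^iZ=0$ for $i\le n$, then $\Hom_\D(Y,Z)=0$.
\end{itemize}

A complex $T$ of projectives is \emph{totally acyclic} if it is exact and $\Hom_\K(T,P[i])=0$ for all $P\in\PA$ and $i\in\mathbb Z$. The second condition says that each complex $\Hom_\A(T,P)$ is exact. By induction on the length, it gives $\Hom_\K(T,W)=0$ for every bounded complex $W$ of projectives. An object $X$ is \emph{Gorenstein projective} if $X\simeq C(T)$ for a totally acyclic complex $T$, called a \emph{complete resolution} of $X$.

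The Gorenstein projective objects form a Frobenius category, whose stable category $\stGP{\A}$ is a full subcategory of $\underline\A$. The inclusion of $\A$ in $\Db(\A)$ induces a functor
$$\Sigma_\A:\underline\A\lra\Db(\A)/\Kb(\PA).$$
Its restriction to $\stGP{\A}$ is a fully faithful triangle functor. This is Buchweitz's embedding \cite{Bu}; for abelian categories, see \cite[Theorem 2.1]{Ch} with $\omega=\PA$. Thus $\Sigma_\A$ gives a triangle equivalence from $\stGP{\A}$ to its essential image $\mathscr G_\A$, which is a triangulated subcategory of $\Db(\A)/\Kb(\PA)$.

\section{The stable functor as a cokernel}\label{stable}

In this section we construct the functor which appears in the theorem.

\begin{Def}[{\cite[Definition 4.1]{HP}}]
A triangle functor $F:\Db(\A)\to\Db(\B)$ is \emph{non-negative} if
\begin{itemize}
\item[(N1)] $H^i(FX)=0$ for all $X\in\A$ and $i<0$, and
\item[(N2)] for each $P\in\PA$, the object $FP$ is isomorphic to a bounded complex of projectives concentrated in degrees $\ge0$.
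\end{itemize}
A triangle functor $F$ is \emph{uniformly bounded} if there are integers $r<s$ such that $H^i(FX)=0$ for all $X\in\A$ and $i\notin[r,s]$.
\end{Def}

The following observation on mapping cones is our main tool.

\begin{Lem}\label{cone}
Let $U\to Y\to Z\to U[1]$ be a triangle in $\Db(\B)$, where $U$ is a bounded complex of projectives concentrated in degrees $>n$. Let $R$ be a projective resolution of $Z$. Then $Y$ has a projective resolution $R'$ with $\sigma_{\le n}R'=\sigma_{\le n}R$, such that $Y\to Z$ is represented by a chain map $R'\to R$ which is the identity in degrees $\le n$.
\end{Lem}

\begin{proof}
By (a), the morphism $Z\to U[1]$ is represented by a chain map $w:R\to U[1]$. Take $R'=\cone(w)[-1]$ with its projection onto $R$. Its term in degree $i$ is $R^i\oplus U^i$, and $U^i=0$ for $i\le n$.
\end{proof}

Choose a projective resolution $R$ of each $Z\in\Db(\B)$. Put $\mathbf C(Z)=C(R)$, and let $\pi_Z:Z\to\mathbf C(Z)$ be given by the projection $R\to C(R)$. For $N\in\B$, a chain map $R\to N$ is the same as a morphism $C(R)\to N$, and it is null-homotopic exactly when this morphism factors through $C(R)\to R^1$. So (a) gives an exact sequence
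$$\Hom_\B(R^1,N)\lra\Hom_\B(\mathbf C(Z),N)\xrightarrow{\ -\circ\pi_Z\ }\Hom_\D(Z,N)\lra0.$$
Hence, for each $\varphi:Z\to Z'$, there is a morphism $b:\mathbf C(Z)\to\mathbf C(Z')$ with
\begin{equation}\label{natural}
b\circ\pi_Z=\pi_{Z'}\circ\varphi,
\end{equation}
and its class in $\underline\B$ is unique. By this uniqueness, $\varphi\mapsto b$ makes $\mathbf C:\Db(\B)\to\underline\B$ an additive functor, and other choices of resolutions give a canonically isomorphic functor.

Now let $F$ be non-negative. For $P\in\PA$, a resolution $R$ of $FP$ as in (N2) has $C(R)=R^0$, so $\mathbf C(FP)\simeq0$ in $\underline\B$. Thus $\mathbf C\circ F$ induces a functor
$$\bar F:\underline\A\lra\underline\B,\qquad \bar F(X)=\mathbf C(FX),$$
the \emph{stable functor} of $F$. If $X\in\A$ and $R$ is the chosen resolution of $FX$, then $\sigma_{\le0}R\simeq C(R)$ by (N1). So there is a triangle
\begin{equation}\label{triangle}
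U_X\lra FX\xrightarrow{\ \pi_{FX}\ }\bar F(X)\lra U_X[1]
\end{equation}
in which $U_X=\sigma_{\ge1}R$ is a bounded complex of projectives in positive degrees. By (N2), $F$ induces a triangle functor $\Db(\A)/\Kb(\PA)\to\Db(\B)/\Kb(\PB)$, again denoted by $F$. By \eqref{natural} and \eqref{triangle}, the morphisms $\pi_{FX}$ form a natural isomorphism
\begin{equation}\label{square}
F\circ\Sigma_\A\simeq\Sigma_\B\circ\bar F.
\end{equation}

\noindent{\it Remark.}
This is the stable functor of \cite[Section 4.2]{HP}. There one fixes any triangle $U\to FX\to M\to U[1]$ with $M\in\B$ and $U$ a bounded complex of projectives in positive degrees, sends $X$ to $M$, and uses \eqref{natural} on morphisms. Apply Lemma \ref{cone}, with $n=0$, to an ordinary projective resolution of $M$. It gives a resolution $R$ of $FX$ for which $M=C(R)$ and $FX\to M$ is the projection. So every choice allowed in \cite{HP} is covered by the construction above.

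\section{Complete resolutions under a non-negative functor}\label{proof}

We can now state the theorem of Hu and Pan.

\begin{Theo}[{\cite[Theorem 5.3]{HP}}]\label{main}
Let $F:\Db(\A)\to\Db(\B)$ be a non-negative triangle functor.

$(1)$ Suppose that $F$ has a right adjoint $G$ with $GQ\in\Kb(\PA)$ for all $Q\in\PB$. Then $\bar F$ preserves Gorenstein projective objects, and
$$\begin{CD}
\stGP{\A} @>{\Sigma_\A}>> \Db(\A)/\Kb(\PA)\\
@V{\bar F}VV @VV{F}V\\
\stGP{\B} @>{\Sigma_\B}>> \Db(\B)/\Kb(\PB)
\end{CD}$$
is a diagram of triangle functors which commutes up to natural isomorphism.

$(2)$ Suppose that $F$ is a uniformly bounded equivalence. Then $(1)$ applies, and $\bar F:\stGP{\A}\to\stGP{\B}$ is a triangle equivalence.
\end{Theo}

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
Let $T$ be a complete resolution of $X\in\A$, and put $T_n=\sigma_{\le n}T$ for $n\ge0$. Since $T$ is exact, $T_n\simeq X_n[-n]$ in $\Db(\A)$ for some $X_n\in\A$, with $X_0=X$. The exact sequences $0\to T^{n+1}[-n-1]\to T_{n+1}\to T_n\to0$ give triangles
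$$F(T^{n+1})[-n-1]\lra FT_{n+1}\lra FT_n\lra F(T^{n+1})[-n].$$
By (N2), the first term is isomorphic to a bounded complex of projectives in degrees $>n$. Starting from the chosen resolution $R_0$ of $FX\simeq FT_0$, Lemma \ref{cone} gives successively projective resolutions $R_n$ of $FT_n$ with
$$\sigma_{\le n}R_{n+1}=\sigma_{\le n}R_n.$$
Let $R$ be the complex of projectives with $\sigma_{\le n}R=\sigma_{\le n}R_n$ for all $n\ge0$. Then $C(R)=C(R_0)=\bar F(X)$. We show that $R$ is totally acyclic.

Let $i\in\mathbb Z$. For $n>\max(i,0)$, condition (N1) gives
$$H^i(R)=H^i(R_n)\simeq H^{i-n}(FX_n)=0.$$
Next let $Q\in\PB$, and let $W$ be a bounded complex of projectives isomorphic to $G(Q[i])\simeq(GQ)[i]$. Take $n\ge0$ so large that $Q[i]$ and $W$ vanish in degrees $\ge n$. By (a), (b) and the adjunction,
\begin{equation}\label{adjunction}
\Hom_\K(R,Q[i])\simeq\Hom_\D(FT_n,Q[i])\simeq\Hom_\D(T_n,W)\simeq\Hom_\K(T,W).
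\end{equation}
The last group is zero because $T$ is totally acyclic. So $R$ is a complete resolution of $\bar F(X)$.

It now follows from \eqref{square} that the diagram commutes and that $F(\mathscr G_\A)\subseteq\mathscr G_\B$. Moreover, \eqref{square} identifies the restriction of $\bar F$ with the composite of triangle functors
\begin{equation}\label{composite}
\stGP{\A}\xrightarrow{\ \Sigma_\A\ }\mathscr G_\A\xrightarrow{\ F\ }\mathscr G_\B\xrightarrow{\ \Sigma_\B^{-1}\ }\stGP{\B}.
\end{equation}
This makes $\bar F$ a triangle functor, and the diagram then commutes up to an isomorphism of triangle functors.
\end{proof}

For the second part we apply the first to a shifted quasi-inverse. The next lemma permits this; compare \cite[Lemma 4.3]{HP}.

\begin{Lem}\label{inverse}
Let $F:\Db(\A)\to\Db(\B)$ be a triangle equivalence with quasi-inverse $G$. If $H^i(FX)=0$ for all $X\in\A$ and $i>s$, then $G[-s]$ is non-negative.
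\end{Lem}

\begin{proof}
Replacing $F$ by $F[s]$, we may assume that $s=0$. For $Y\in\B$, $P\in\PA$ and $i<0$, facts (a) and (c) give
$$\Hom_\A(P,H^i(GY))\simeq\Hom_\D(FP,Y[i])=0.$$
As $\A$ has enough projectives, $G$ satisfies (N1).

Let $Q\in\PB$, and let $R$ be a projective resolution of $GQ$. By (N1), $\sigma_{\le0}R$ resolves $C(R)$, and $GQ$ is isomorphic to the bounded complex $0\to C(R)\to R^1\to R^2\to\cdots$. For every $N\in\A$, facts (a) and (b) give
$$\Ext^1_\A(C(R),N)\simeq\Hom_\D(GQ,N[1])\simeq\Hom_\B(Q,H^1(FN))=0.$$
Hence $C(R)$ is projective, and $G$ satisfies (N2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
Let $G$ be a quasi-inverse of $F$. By Lemma \ref{inverse}, $G[-s]$ is non-negative for some $s$. In particular $G(\PB)\subseteq\Kb(\PA)$, and we also have $F(\PA)\subseteq\Kb(\PB)$. So part (1) applies to $F$, with right adjoint $G$, and to $G[-s]$, with right adjoint $F[s]$. It yields
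$$F(\mathscr G_\A)\subseteq\mathscr G_\B\quad\mbox{and}\quad G(\mathscr G_\B)\subseteq\mathscr G_\A[s]=\mathscr G_\A.$$
The functors induced by $F$ and $G$ on the Verdier quotients are mutually quasi-inverse, and hence so are their restrictions to $\mathscr G_\A$ and $\mathscr G_\B$. Thus all three functors in \eqref{composite} are triangle equivalences.
\end{proof}

For a ring $A$, let $A$-Mod be the category of left modules, and $A$-mod the subcategory of finitely presented ones. The following consequence contains \cite[Corollaries 5.4--5.6]{HP}.

\begin{Koro}\label{rings}
Let $\A=A\mbox{-}{\rm Mod}$ and $\B=B\mbox{-}{\rm Mod}$ for arbitrary rings $A$ and $B$, or let $\A=A\mbox{-}{\rm mod}$ and $\B=B\mbox{-}{\rm mod}$ for left coherent rings $A$ and $B$. Let $F:\Db(\A)\to\Db(\B)$ be a triangle equivalence. Then $F[-m]$ is non-negative for some integer $m$. For every such $m$, its stable functor is a triangle equivalence $\stGP{\A}\to\stGP{\B}$.
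\end{Koro}

\begin{proof}
Let $G$ be a quasi-inverse of $F$, and choose $s$ with $H^i(FA)=0$ for $i>s$. For $Y\in\B$ and $i<-s$, we have $H^i(GY)\simeq\Hom_\D(FA,Y[i])=0$ by (c).

Let $0\ne X\in\A$, and let $Y=H^t(FX)$ be the highest non-zero cohomology of $FX$. The canonical morphism $FX\to Y[-t]$ is non-zero, so there is a non-zero morphism $X\to(GY)[-t]$. Its target has cohomology only in degrees $\ge t-s$, so (c) forces $t\le s$. Thus $H^i(FX)=0$ for all $X\in\A$ and $i>s$.

By symmetry, there is an $m$ with $H^i(GY)=0$ for all $Y\in\B$ and $i>m$. Lemma \ref{inverse}, applied to $G$, shows that $F[-m]$ is non-negative. Every non-negative shift of $F$ is uniformly bounded, by (N1) and the preceding paragraph. Now apply Theorem \ref{main}\,(2).
\end{proof}

\section{An example}\label{example}

In a classical change of rings, the complex $R$ built in the proof of Theorem \ref{main} can be written down; compare \cite{BJM}. Let $B$ be a commutative noetherian ring, let $x\in B$ be a non-zero-divisor, and put $A=B/(x)$. Let $F:\Db(A\mbox{-mod})\to\Db(B\mbox{-mod})$ be restriction of scalars followed by $[-1]$. It is non-negative, since $FA$ is isomorphic to $B\xrightarrow{x}B$ in degrees $0$ and $1$. Its right adjoint $\mathbf R\!\Hom_B(A,-)[1]$ sends a projective module $Q$ to $Q/xQ$.

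Let $T$ be a totally acyclic complex of finitely generated free $A$-modules. Lift its terms to free $B$-modules $L^i$ and its differential to maps $\delta:L^i\to L^{i+1}$. Then $\delta^2=xt$, where $t$ is Eisenbud's operator \cite{Ei}, and $t\delta=\delta t$. Define a complex $R$ by
$$R^i=L^i\oplus L^{i-1},\qquad (u,v)\longmapsto(\delta u-tv,\ xu-\delta v).$$
Let $R_n$ be its quotient by all the summands $L^j$ with $j>n$. The map $(u,v)\mapsto v\bmod x$ is a surjective chain map $R_n\to T_n[-1]$. Its kernel is exact, since a cycle $(u,xv')$ is the boundary of $(v',0)$. So $R_n$ resolves $FT_n$, and $\sigma_{\le n}R_n=\sigma_{\le n}R$. By the proof of Theorem \ref{main}\,(1), $R$ is a complete resolution of $\bar F(C(T))$, which is a first syzygy of $C(T)$ over $B$.

Since $\delta^2$ need not vanish, the resolutions of the objects $F(T^i)$ need not form a double complex. The mapping cones of Lemma \ref{cone} supply the correction term $t$.

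\section{Concluding remarks}\label{remarks}

{\it Uniqueness and composition.}
Although we did not need \cite[Theorems 4.8 and 4.9]{HP}, they follow quickly from Section \ref{stable}. Isomorphic non-negative functors have isomorphic stable functors, because $\bar F$ is induced by $\mathbf C\circ F$.

Let $E:\Db(\B)\to\Db(\mathcal C)$ be a second non-negative functor, and apply it to the triangle \eqref{triangle}. The object $E(U_X)$ is an iterated extension of the objects $E(U_X^i)[-i]$ with $i\ge1$. By (N2) and the cone construction, it is isomorphic to a bounded complex of projectives in positive degrees. Lemma \ref{cone}, with $n=0$, then shows that
$$\mathbf C(E\pi_{FX}):\overline{EF}(X)\lra\bar E\bar F(X)$$
is an isomorphism. It is natural in $X$ by \eqref{natural}.

\medskip
\noindent{\it The hypothesis on the adjoint.}
The construction of $R$ and its exactness use only that $F$ is non-negative. If $F$ has any right adjoint $G$, then \eqref{adjunction} holds for every bounded complex $W$ isomorphic to $(GQ)[i]$, whatever its terms are. Since $T$ is exact, we also have $\Hom_\K(T,I[j])=0$ for all injective objects $I$ and all $j$. So Theorem \ref{main}\,(1) remains true, with the same proof, if each $GQ$ is only assumed isomorphic to a bounded complex each of whose terms is projective or injective.

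\end{document}
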